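\documentclass[aps,pra,preprint,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{Optimal quantum state reconstruction after dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately the initial state of a cavity mode can be
recovered from $N$ copies that have decayed into a reservoir at any
temperature, when arbitrary joint measurements are allowed. For states with
exponentially decreasing photon distributions, a conformal resummation of the
displaced photon statistics gives each value of the Wigner function with error
$N^{-\theta/2+o(1)}$. We find $\theta$ in closed form and prove that no
measurement has a larger exponent. The best exponent for Gaussian measurements
is also found, and is strictly smaller at every positive decay time. When only
the mean photon number is bounded, we obtain the exact leading term of the
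optimal error, both for the Wigner function and for the whole state in trace
distance.
\end{abstract}

\pacs{42.50.-p, 03.65.Wj, 42.50.Dv}
\maketitle

The Wigner function of a light mode can be measured by homodyne tomography
\cite{ul} or, point by point, by displacing the field and counting photons
\cite{wv}. Losses degrade both methods, and their numerical compensation has
long been studied \cite{kiss}. Moya-Cessa {\it et al.}\ \cite{src} showed that,
after a cavity field has decayed for a time $t$ at zero temperature, its initial
Wigner function is a sum of displaced photon probabilities with weights
$(1-2e^{\gamma t})^m$. The identity was later extended to finite temperature
\cite{temp}. The weights grow exponentially, however, so the sum may diverge
\cite{div}, and its statistical error may be very large even when it converges
\cite{bw}. The sharpest error bounds we know of concern lossy homodyne data,
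for which kernel estimators are optimal over certain classes of smooth Wigner
functions \cite{bga,lmp}. These works and Ref.~\cite{abm} give only upper bounds
for the classes defined by the photon distribution, and their lower bounds do
not cover other measurements. For photon counts, the optimal exponent for
recovering the vacuum probability at zero temperature is known from the
classical problem of lossy population recovery \cite{psw}. Bounds valid for all
measurements are known for energy-constrained states without dissipation
\cite{mele}.

Here we find the limits that dissipation sets for all measurements, and show
that displaced photon counting reaches them once the weights are properly
chosen. We first consider states with exponential photon-number tails. The
weights of Refs.~\cite{src,temp} turn out to have the optimal rate before a
critical time. After it we replace them by resummed weights, which have the
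optimal exponent however long the field has decayed [Eq.~(\ref{main})]. We then
assume only a bound on the energy, and find the optimal error together with its
constant [Eq.~(\ref{main2})].

A mode with decay constant $\gamma$, coupled to a reservoir with $\bar n$
thermal photons, obeys
\begin{equation}
\frac{\partial\hat\rho}{\partial t}=
\frac{\gamma(\bar n+1)}{2}\left(2\hat a\hat\rho\hat a^\dagger
-\{\hat a^\dagger\hat a,\hat\rho\}\right)
+\frac{\gamma\bar n}{2}\left(2\hat a^\dagger\hat\rho\hat a
-\{\hat a\hat a^\dagger,\hat\rho\}\right).
\end{equation}
We take $\gamma$, $\bar n$ and $t>0$ as known, and call $\Lambda$ the evolution
over the time $t$. In terms of the characteristic function
$C_X(\xi)=\Tr[\hat X\hat D(\xi)]$ it reads \cite{br}
\begin{equation}
C_{\Lambda X}(\xi)=C_X(\sqrt\eta\,\xi)\,e^{-\eta\sigma|\xi|^2/2},\qquad
\eta=e^{-\gamma t},\quad \sigma=(2\bar n+1)(e^{\gamma t}-1).
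\label{sol}
\end{equation}
A displacement by $\alpha$ before the decay is therefore equivalent to one by
$\sqrt\eta\,\alpha$ after it. Joint measurements on $N$ copies of
$\Lambda\hat\rho$ thus include every scheme that displaces the field before
the decay, even adaptively.

Let $W(\alpha)$ be the Wigner function of the initial state $\hat\rho$ at a fixed
point. We denote by $r_N$ the infimum, over all such measurements and all
estimates of $W(\alpha)$, of the largest root-mean-square error in a given class
of states. We write $r_N^{\rm G}$ when only Gaussian measurements are allowed,
that is, Gaussian ancillas, joint Gaussian unitaries and adaptive homodyne
detection, applied after the decay. The letter $c$ stands for positive constants,
which may depend on all fixed parameters but not on $N$, on the cutoffs, or on
the state within its class.

With $z(s)=(s+1)/(s-1)$ and $X_{nn}=\langle n|\hat X|n\rangle$, we define
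\begin{equation}
G_X(s)=\sum_{n=0}^\infty X_{nn}z(s)^n
=\frac{1-s}{2\pi}\int d^2\xi\,C_X(\xi)e^{s|\xi|^2/2}
=\frac{s-1}{s}\int d^2\beta\,W_X(\beta)e^{2|\beta|^2/s},
\label{G}
\end{equation}
where the integral forms hold for $s<0$ \cite{cg}. Note that
$G_X(\infty)=\Tr\hat X$ and $G_X(0)=\pi W_X(0)/2$. From now on a prime denotes
the map $s'=\eta(s+\sigma)$. Equations (\ref{sol}) and (\ref{G}) give
\begin{equation}
G_X(s)=\frac{\eta(1-s)}{1-s'}\,G_{\Lambda X}(s')
\label{GL}
\end{equation}
for $s<-\sigma$, and elsewhere by analytic continuation. Let
$\hat\rho_\alpha=\hat D^\dagger(\alpha)\hat\rho\hat D(\alpha)$, write
$G=G_{\rho_\alpha}$, and let $P_m$ be the photon distribution of
$\Lambda\hat\rho_\alpha$. Then $W(\alpha)=2G(0)/\pi$ and
\begin{equation}
G(s)=\sum_{m=0}^\infty P_mh_m(s),\qquad
h_m(s)=\frac{\eta(1-s)}{1-s'}\,z(s')^m .
\label{series}
\end{equation}
Setting $s=0$ gives the formulas of Refs.~\cite{src,temp}. In particular,
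$h_m(0)=(1-2e^{\gamma t})^m$ when $\bar n=0$.

We first consider the class ${\cal S}_v$ of states with
\begin{equation}
\rho_{nn}\le A\,z(v)^{-n}\quad\text{for all }n,
\label{class}
\end{equation}
where $v>1$ and $A>1$ are given. By positivity this is the same as
$|\rho_{mn}|\le Az(v)^{-(m+n)/2}$, the exponential class of
Refs.~\cite{abm,lmp}. Number states, cat states and all Gaussian states belong
to such classes. We write $\hat\tau_u$ for the thermal state with $(u-1)/2$
photons, so that $(\tau_u)_{nn}=2z(u)^{-n}/(u+1)$ and
$\Lambda\hat\tau_u=\hat\tau_{u'}$.

A displacement does not change the exponential rate in Eq.~(\ref{class}).
The Laguerre bound $|L_n^{(k)}(y)|\le\binom{n+k}{n}e^{y/2}$, valid for $y\ge0$
\cite{as}, gives
$|\langle m|\hat D(\pm\alpha)|m-k\rangle|\le(|\alpha|\sqrt m)^k/k!$ for
$0\le k\le m$. Bounding the other matrix elements by one, we get
\[
\langle m|\hat\rho_\alpha|m\rangle^{1/2}\le
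\sqrt A\,z(v)^{-m/2}\left[e^{|\alpha|\sqrt{mz(v)}}+c\right].
\]
Since $\Lambda$ is positive and commutes with phase rotations, it follows that
\begin{equation}
\langle m|\hat\rho_\alpha|m\rangle\le c\,(\tau_u)_{mm},\qquad
P_m\le c\,(\tau_{u'})_{mm}\qquad\text{for every }u>v .
\label{dom}
\end{equation}

Fix $u>v$. Applying Eq.~(\ref{dom}) with a parameter between $v$ and $u$ has two
consequences in the complex $s$ plane. First, $G$ is analytic and bounded by $c$
where $|z(s)|\le z(u)$. This is the exterior of the disc $\Omega_u$ whose
diameter is the interval $[1/u,u]$. Second, $\sum_mP_mz(u')^m\le c$. The random
variable $h_m(s)$ therefore has bounded variance where $|z(s')|^2\le z(u')$.
This condition is equivalent to $|s'-u'|^2\ge u'^2-1$, or
\begin{equation}
|s-u|\ge\ell_c(u),\qquad \ell_c(u)=\sqrt{(u+\sigma)^2-e^{2\gamma t}} .
\label{lc}
\end{equation}
If $\ell_c(v)<v$, the point $s=0$ satisfies Eq.~(\ref{lc}) for $u$ near $v$.
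The sample mean of $2h_m(0)/\pi$ then has error at most $cN^{-1/2}$. This
happens for $t<t_c$, where $t_c$ is the unique positive root of
$\sigma(2v+\sigma)=e^{2\gamma t}$. At zero temperature
$e^{\gamma t_c}=1+1/(2v-2)$.

For $t\ge t_c$ the point $s=0$ lies in the ring between $\Omega_u$ and the circle
$|s-u|=\ell_c(u)$. We reach it by truncating a series in a conformal variable, a
known method of stable analytic continuation \cite{conf}. (Analytic continuation
was applied to losses in Refs.~\cite{kiss,psw}.) For any radius $\ell>u$, define
$0<\kappa<1$ and $b(s)$ by
\begin{equation}
\kappa+\frac1\kappa=\frac{2\ell}{u-1/u},\qquad
b(s)=\kappa\,\frac{\ell-\kappa(u-s)}{u-s-\kappa\ell}.
\label{map}
\end{equation}
The inverse is $s(b)=u-\kappa\ell(1+b)/(b+\kappa^2)$. This real M\"obius map
sends $s=1/u$, $u$, $u-\ell$, $u+\ell$, $\infty$ to $b=1$, $-1$, $\kappa$,
$-\kappa$, $-\kappa^2$. Hence it takes the exterior of $\Omega_u$ to the unit
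disc, and the region $|s-u|\ge\ell$ to the concentric disc $|b|\le\kappa$.
The point $b_0=b(0)$ satisfies $\kappa<b_0<1$. We write $b_0=\kappa^\theta$, so
that
\begin{equation}
\theta(u,\ell)=1-\frac{\ln[(\ell-\kappa u)/(u-\kappa\ell)]}{\ln(1/\kappa)} .
\label{theta}
\end{equation}
Putting $\theta=1$ for $\ell\le u$ extends this function continuously.

Take $\ell=\ell_c(u)$. From the photon numbers $m_1,\dots,m_N$ found in $N$ runs
we form
\begin{equation}
\widetilde W(\alpha)=\frac{2}{\pi N}\sum_{i=1}^N g_M(m_i),\qquad
g_M(m)=\sum_{k=0}^M\frac{b_0^k}{k!}
\left.\frac{d^k}{db^k}h_m\big(s(b)\big)\right|_{b=0}.
\label{est}
\end{equation}
The rational function $h_m(s(b))$ is analytic in $|b|\le\kappa$, with modulus at
most $cz(u')^{m/2}$. By Cauchy's inequalities,
$|g_M(m)|\le cz(u')^{m/2}(b_0/\kappa)^M$. The standard deviation of
$\widetilde W$ is thus at most $cN^{-1/2}(b_0/\kappa)^M$. The series
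(\ref{series}) converges uniformly on the same disc, so the mean of $g_M$ is the
Taylor polynomial of degree $M$ of $G(s(b))$, evaluated at $b_0$. But $G(s(b))$
is bounded in the whole unit disc. Its Taylor coefficients are then bounded by
$c$, and the bias is at most $cb_0^M$. Choosing
$M=\lceil\ln N/[2\ln(1/\kappa)]\rceil$ we obtain
\begin{equation}
r_N\le c\,N^{-\theta(u,\ell_c(u))/2}\qquad(u>v).
\label{up}
\end{equation}

The same resummation applies to homodyne data. Let $x$ be the result of measuring
$\hat ae^{-i\phi}+\hat a^\dagger e^{i\phi}$ on $\Lambda\hat\rho_\alpha$, with a
uniformly random phase. The mean of $\cos qx$ is the angular average of the
characteristic function at $|\xi|=q$. By Eqs.~(\ref{G}) and (\ref{GL}), for
$s'<0$ the function $G(s)$ is the mean of
\begin{equation}
\eta(1-s)\int_0^\infty dq\,q\cos(qx)\,e^{s'q^2/2}
=\frac{\eta(s-1)}{s'}\left[1+\frac{x^2}{s'}\int_0^1dy\,
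e^{x^2(1-y^2)/(2s')}\right].
\label{hom}
\end{equation}
If $\ell>u+\sigma$, the region $|s-u|\ge\ell$ excludes $s'=0$ and has
${\rm Re}(1/s')\le1/(2u')$. The right-hand side is analytic there, including at
infinity, and is bounded by $c(1+x^2)e^{x^2/(4u')}$. This bound has mean square
at most $c$, because by Eq.~(\ref{dom}) the density of $x$ is dominated by a
multiple of a Gaussian with variance less than $u'$. Using Eq.~(\ref{hom}) in
place of $h_m$ in the preceding argument gives
\begin{equation}
r_N^{\rm G}\le c\,N^{-\theta(u,\ell)/2}\qquad(u>v,\ \ell>u+\sigma).
\label{upG}
\end{equation}

We will now show that neither exponent can be improved. We use Le Cam's
two-point method \cite{tsy}, with a quantum $\chi^2$ divergence \cite{temme}.
Suppose two initial states decay to $\hat\omega_0$ and $\hat\omega_1$, and put
$J=\|\hat\omega_0^{-1/2}(\hat\omega_1-\hat\omega_0)\|_2^2$, where $\|\cdot\|_2$
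is the Hilbert--Schmidt norm. The Cauchy--Schwarz inequality gives
$\|\hat\omega_1^{\otimes N}-\hat\omega_0^{\otimes N}\|_1^2\le(1+J)^N-1$.
Let the quantities to be estimated lie a distance $d$ apart. By the triangle
inequality, the two mean errors add up to at least $d\int\min(p_0,p_1)$, where
$p_0$ and $p_1$ are the outcome distributions. For one of the two states,
therefore,
\begin{equation}
\text{mean error}\ \ge\ \frac d2\left(1-\frac12\sqrt{e^{NJ}-1}\right).
\label{lecam}
\end{equation}
The outcome distribution of a Gaussian measurement is obtained by applying a
nonnegative, normalized kernel to the Wigner function of the measured state.
This fact has been used for other lower bounds in Ref.~\cite{gauss}. For such
measurements the trace norm above may be replaced by the $L^1$ norm of the
Wigner function. If $W_{\omega_0}>0$, Eq.~(\ref{lecam}) then holds with $J$
replaced by $J^{\rm G}=\int(W_{\omega_1}-W_{\omega_0})^2/W_{\omega_0}$,
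whatever the sign of $W_{\omega_1}$.

To construct the two states we now take $1<u<v$, and $\ell>u$. For an integer
$k\ge0$, define an operator $\hat\Delta$, diagonal in the number basis, by
\begin{equation}
G_\Delta(s)=\frac{[b(s)+\kappa^2]\,b(s)^k}{u+1}.
\label{delta}
\end{equation}
As a function of $z$ this is analytic in $|z|\le z(u)$, has real coefficients,
and is bounded by $2/(u+1)$. Cauchy's inequalities give
$|\Delta_{nn}|\le(\tau_u)_{nn}$, and $\Tr\hat\Delta=G_\Delta(\infty)=0$. Hence
\begin{equation}
\hat\rho_j=(1-\epsilon)|0\rangle\langle0|
+\epsilon\,\hat D(\alpha)(\hat\tau_u+j\hat\Delta)\hat D^\dagger(\alpha),
\qquad j=0,1,
\label{pair}
\end{equation}
are states. By Eq.~(\ref{dom}), with the roles of $u$ and $v$ exchanged, both lie
in ${\cal S}_v$ for a small $\epsilon>0$ independent of $k$. Their Wigner
functions at $\alpha$ differ by $d=cb_0^k$.

Dropping the vacuum term from $\hat\omega_0$, or from its Wigner function, can
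only increase $J$ or $J^{\rm G}$, and the common displacement can then be
removed. Choose $\ell=\ell_c(u)$, which exceeds $u$ if $t>t_c$ and $u$ is near
$v$. Parseval's identity gives
\begin{equation}
J\le\sum_m\frac{(\Lambda\Delta)_{mm}^2}{(\tau_{u'})_{mm}}
\le\frac{u'+1}{2}\max_{|z(s')|^2=z(u')}|G_{\Lambda\Delta}(s')|^2
\le c\,\kappa^{2k}.
\label{J}
\end{equation}
The last step uses Eqs.~(\ref{GL}) and (\ref{delta}), and the fact that
$|b|=\kappa$ on this circle.

For Gaussian measurements, at any $t>0$, choose instead $\ell=u+\sigma$ and
expand
\begin{equation}
\frac{u-s}{1-s}\,G_\Delta(s)=\sum_{n=0}^\infty a_n
\left(\frac{u+\sigma}{u-s}\right)^n .
\label{laurent}
\end{equation}
The series converges for $|s-u|>u-1/u$. Parseval's identity on $|s-u|=\ell$
gives $\sum_na_n^2\le c\kappa^{2k}$. The polynomials $L_n(2|\beta|^2/u')$ are
orthonormal with weight $W_{\tau_{u'}}$, and
\begin{equation}
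W_{\Lambda\Delta}(\beta)=W_{\tau_{u'}}(\beta)\sum_{n=0}^\infty
a_nL_n(2|\beta|^2/u').
\end{equation}
To verify this, insert the right-hand side into the last form of Eq.~(\ref{G})
and use $\int_0^\infty e^{-py}L_n(y)dy=(p-1)^n/p^{n+1}$. Together with
Eq.~(\ref{GL}) this reproduces Eq.~(\ref{laurent}), so both sides have the same
Laplace transform in $|\beta|^2$. Consequently
$J^{\rm G}\le\sum_na_n^2\le c\kappa^{2k}$.

In either case we take the least $k$ with $cN\kappa^{2k}\le\ln2$. Equation
(\ref{lecam}) then gives an error of at least $d/4\ge cN^{-\theta(u,\ell)/2}$.
There remains the case of general measurements with $t\le t_c$. Here we use
Eq.~(\ref{pair}) with $\hat\Delta$ a small multiple of
$N^{-1/2}(|0\rangle\langle0|-\hat\tau_u)$, such that
$\pm\hat\Delta\le(2N)^{-1/2}\hat\tau_u$. Then $J\le1/(2N)$, and
$r_N\ge cN^{-1/2}$.

Letting $u\to v$ in the upper and lower bounds, and $\ell\to v+\sigma$ in
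Eq.~(\ref{upG}), we arrive at our first main result. On ${\cal S}_v$, for every
$\alpha$, every $t>0$ and every temperature,
\begin{equation}
\begin{aligned}
r_N&=N^{-\theta_{\rm opt}/2+o(1)},&\qquad
\theta_{\rm opt}&=\theta\Big(v,\sqrt{(v+\sigma)^2-e^{2\gamma t}}\Big),\\
r_N^{\rm G}&=N^{-\theta_{\rm G}/2+o(1)},&
\theta_{\rm G}&=\theta(v,v+\sigma),
\end{aligned}
\label{main}
\end{equation}
with $\theta$ given by Eqs.~(\ref{map}) and (\ref{theta}). Counting photons in
one displaced copy at a time thus has the same exponent as the best joint
measurement. Beyond $t_c$ no measurement retains the rate $N^{-1/2}$.

The exponents are strictly ordered,
\begin{equation}
\theta_{\rm opt}>\theta_{\rm G}>\frac{1}{1+v\sigma}.
\label{order}
\end{equation}
Indeed, for $\ell>v$ the number $\theta(v,\ell)$ is the value at $s=0$ of
$\ln|b(s)|/\ln\kappa$. This function is harmonic in the ring, and equals $0$ on
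the inner circle and $1$ on the outer one. By the maximum principle it decreases
strictly with $\ell$, which proves the first inequality. Comparison with the
harmonic function $(1-v\,{\rm Re}\,s)/(1+v\sigma)$ proves the second.

The last number in Eq.~(\ref{order}) is the most that the kernel bounds of
Refs.~\cite{bga,lmp} provide on ${\cal S}_v$. They give the exponent
$a/(a+\sigma)$ for characteristic functions decreasing as $e^{-a|\xi|^2/2}$, and
${\cal S}_v$ contains a squeezed vacuum with $a=1/v$. As an example, take
$\bar n=0$, $e^{-\gamma t}=1/2$ and $v=3$, so that $\rho_{nn}\le A2^{-n}$. The
three numbers in Eq.~(\ref{order}) are about $0.466$, $0.312$ and $0.25$.
An error $\varepsilon$ then costs roughly $\varepsilon^{-4.3}$ copies with
Eq.~(\ref{est}), against $\varepsilon^{-6.4}$ for the best Gaussian scheme and
$\varepsilon^{-8}$ from the kernel bound.

We turn to the class of all states with $\Tr(\hat\rho\hat n)\le E$, where
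$\hat n=\hat a^\dagger\hat a$ and $E>0$. Besides $r_N$ we consider $d_N$, the
optimal worst-case mean trace distance $\frac12\|\tilde\rho-\hat\rho\|_1$ of an
estimated state $\tilde\rho$. Here we use a frequency cutoff, as in classical
deconvolution \cite{fan} and in Ref.~\cite{bga}. Fix $0<\delta<1/2$ and a smooth
radial function $0\le\varphi\le1$, equal to $1$ for $|\xi|\le1-\delta$ and to $0$
for $|\xi|\ge1$. Write
$\varphi(\xi/R)=\int d^2\beta\,K_R(\beta)e^{\beta\xi^*-\beta^*\xi}$. The kernel
$K_R$ is real and even, has unit integral, and satisfies
$\int d^2\beta\,|K_R(\beta)||\beta|^j=O(R^{-j})$ for $j\ge0$. We put
\begin{equation}
\hat\rho_R=\int d^2\beta\,K_R(\beta)\hat D(\beta)\hat\rho\hat D^\dagger(\beta),
\qquad \hat T_R=\int d^2\beta\,K_R(\beta)\hat D(\beta).
\label{rhoR}
\end{equation}
The characteristic function of $\hat\rho_R$ is $\varphi(\xi/R)C_\rho(\xi)$. By
Eq.~(\ref{sol}) its Wigner function is $W_R(\alpha)=(2/\pi)\sum_mP_mf_R(m)$,
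with
\begin{equation}
f_R(m)=\frac12\int_0^{R^2}dy\,\varphi(\sqrt y/R)\,e^{\sigma y/2}\,
e^{-y/(2\eta)}L_m(y/\eta).
\label{fR}
\end{equation}
These weights satisfy $|f_R(m)|\le e^{\sigma R^2/2}/\sigma$. If
$\sigma R^2=(1-\delta)\ln N$, the sample mean estimates $W_R(\alpha)$ with
standard deviation at most $cN^{-\delta/2}$.

To find the bias we start from the coherent-state identity
\[
\int\frac{d^2\zeta}{\pi}\,e^{\beta\zeta^*-\beta^*\zeta}|\zeta\rangle\langle\zeta|
=e^{-|\beta|^2/2}\hat D(\beta).
\]
We multiply it by $K_R(\beta)(1+|\beta|^2/2)$ and integrate. Since
$|1-(1+y)e^{-y}|\le y^2/2$ for $y\ge0$, we get, in operator norm,
\begin{equation}
1-\hat T_R=\hat B_R+O(R^{-4}),\qquad
\hat B_R=\int\frac{d^2\zeta}{\pi}\,w_R(\zeta)|\zeta\rangle\langle\zeta| .
\label{B}
\end{equation}
The function $w_R(\zeta)=1-(1-\nabla_\zeta^2/8)\varphi(\zeta/R)$ vanishes for
$|\zeta|<(1-\delta)R$, and $|w_R|\le1+O(R^{-2})$. Let
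$Q(\zeta)=\langle\zeta|\hat\rho|\zeta\rangle/\pi$. Uniformly in the class, as
$r\to\infty$,
\begin{equation}
\int_{|\zeta|>r}d^2\zeta\,Q(\zeta)
=\sum_n\rho_{nn}\sum_{j\le n}\frac{e^{-r^2}r^{2j}}{j!}
\le[1+o(1)]\frac{E}{r^2}.
\label{tail}
\end{equation}
This follows from Markov's inequality for $n>r^2-r^{3/2}$. For the other $n$,
Chernoff's bound makes the inner sum at most $e^{-r/2}$.

From $\hat D^\dagger(\beta)(-1)^{\hat n}\hat D(\beta)=\hat D(-2\beta)(-1)^{\hat n}$
we have $W_R(\alpha)=(2/\pi)\Tr[\hat\rho_\alpha\hat T_{R/2}(-1)^{\hat n}]$.
As $w_R$ is radial, $\hat B_{R/2}$ is diagonal in the number basis. Bounding the
diagonal terms one by one gives
\begin{equation}
|W(\alpha)-W_R(\alpha)|
\le\frac2\pi\int d^2\zeta\,|w_{R/2}(\zeta)|\,Q(\zeta+\alpha)+O(R^{-4})
\le\frac{8E\,[1+o(1)]}{\pi(1-\delta)^2R^2}.
\label{biasW}
\end{equation}

For the whole state we insert in Eq.~(\ref{rhoR}) the identity
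\[
\hat D\hat\rho\hat D^\dagger=\hat\rho+(\hat D-1)\hat\rho
+\hat\rho(\hat D-1)^\dagger+(\hat D-1)\hat\rho(\hat D-1)^\dagger .
\]
The last term has trace norm at most $(4E+2)|\beta|^2$, and so contributes
$O(R^{-2})$. Also
\[
\|\hat B_R\hat\rho\|_1^2\le\Tr(\hat\rho\hat B_R^2)\le\int d^2\zeta\,w_R^2\,Q ,
\]
because $\hat B_R$ is the compression of multiplication by $w_R$ in the
coherent-state representation. Equations (\ref{B}) and (\ref{tail}) now yield
\begin{equation}
\frac12\|\hat\rho_R-\hat\rho\|_1\le\frac{\sqrt E\,[1+o(1)]}{(1-\delta)R},
\qquad \|\hat\rho_R-\hat T_R\hat\rho\hat T_R\|_1=O(R^{-2}).
\label{biasT}
\end{equation}
Since $\Tr\hat\rho_R=1$ and $\hat T_R\hat\rho\hat T_R\ge0$, the second relation
shows that $\hat\rho_R$ is within $O(R^{-2})$ of a state.

The operator $\hat\rho_R$ can also be obtained from photon counts. Truncating a
state with mean photon number $E'$ at $n_0$ photons changes it by at most
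$2\sqrt{E'/n_0}$ in trace norm. By Eq.~(\ref{rhoR}), truncating $\hat\rho_R$ at
$n_0=\lceil R^4\rceil$ thus costs $O(R^{-2})$. We share the runs equally among
the remaining elements
$\langle j|\hat\rho_R|k\rangle=\pi\int W_RW_{|k\rangle\langle j|}$. Each is
estimated without bias by drawing $\alpha$ with density proportional to
$|W_{|k\rangle\langle j|}|$ and using Eq.~(\ref{fR}). The normalization obeys
\[
\int|W_{|k\rangle\langle j|}|\le
c\,\|(1+|\alpha|^2)W_{|k\rangle\langle j|}\|_{L^2}\le cn_0 ,
\]
since $|\alpha|^2W_X$ is the Wigner function of
$\{\hat a,\{\hat a^\dagger,\hat X\}\}/4$. The mean statistical error in trace
norm is therefore at most $cn_0^4N^{-\delta/2}$, which is negligible. Replacing
the resulting matrix by a closest state (to within $R^{-2}$) leaves a mean
distance $O(R^{-2})$ from $\hat\rho_R$. The mean error is thus bounded as in the
first part of Eq.~(\ref{biasT}).

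The matching lower bounds come from superpositions of wave packets of compact
support. By cutting off the vacuum wave function far from the origin, we obtain
a state $|\psi\rangle$ with at most $\delta E$ photons on average, whose wave
function in $(\hat a+\hat a^\dagger)/2$ is smooth, real, even, and supported in
some interval $[-x_0,x_0]$. Let $|\psi_y\rangle=\hat D(y)|\psi\rangle$, and set
\[
\sigma R^2=(1+\delta)\ln N,\quad y=R/2+x_0,\quad p=(1-2\delta)E/R^2,\quad
\epsilon=\delta\min(1,E).
\]
We compare the states
\begin{equation}
\hat\rho_\pm=\epsilon\hat\tau_*+(1-\epsilon)\hat\nu_\pm,\qquad
\hat\tau_*=\int_1^\infty du\,2u^{-3}\hat\tau_u ,
\end{equation}
where $\hat\tau_*$ has mean photon number $1/2$. For the Wigner function,
$\hat\nu_\pm$ is the mixture of $|\psi\rangle$, with weight $1-4p$, and
$\hat D(\alpha)(|\psi_y\rangle\pm|\psi_{-y}\rangle)/\sqrt2$, with weight $4p$.
Then $d=16(1-\epsilon)p/\pi$. For the trace distance, $\hat\nu_\pm$ is the pure
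state $\sqrt{1-p}\,|\psi\rangle\pm\sqrt p\,|\psi_{2y}\rangle$, and
$d=2(1-\epsilon)\sqrt{p(1-p)}$. The packets have disjoint supports, so the cross
terms of $\hat n$ vanish. In both cases $\hat\rho_\pm$ has mean photon number at
most $(1-\delta/2)E+o(1)$, and belongs to the class for large $N$.

The supports are in fact separated by a gap $R$, and $\hat D(\xi)$ translates them
by ${\rm Re}\,\xi$. The characteristic function of $\hat\rho_+-\hat\rho_-$
therefore vanishes for $|\xi|<R$. For $\hat X=\Lambda(\hat\rho_+-\hat\rho_-)$,
Eq.~(\ref{sol}) gives
$\|\hat X\|_2^2=\pi^{-1}\int|C_X|^2\le ce^{-\sigma R^2}$.
Next, $\Lambda\hat\tau_*\ge c(1+\hat n)^{-3}$. To see this for the $m$th diagonal
element, keep only $m+2\le u\le2m+4$. This range has weight $c(m+2)^{-2}$, and on
it $(\tau_{u'})_{mm}\ge c/(m+1)$. For any fixed integer $j\ge2$, H\"older's
inequality then gives
\begin{equation}
J\le c\,\|(1+\hat n)^{3/2}\hat X\|_2^2
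\le c\,\|\hat X\|_2^{2-2/j}\,\|(1+\hat n)^{3j/2}\hat X\|_2^{2/j}
\le cR^6e^{-(1-1/j)\sigma R^2}.
\end{equation}
In the last step we used
$\|(1+\hat n)^{3j/2}\Lambda\hat\nu_\pm\|_2^2\le
\Tr[(1+\hat n)^{3j}\Lambda\hat\nu_\pm]=O(R^{6j})$. This holds because
$|\psi\rangle$ has finite moments of all orders, the displacements are $O(R)$,
and Eq.~(\ref{sol}) expresses each final moment through initial ones of no
higher order. If $(1+\delta)(1-1/j)>1$, then $NJ\to0$, and Eq.~(\ref{lecam})
gives an error of at least $[1-o(1)]d/2$.

Comparing with Eqs.~(\ref{biasW}) and (\ref{biasT}), and letting $\delta\to0$,
we reach our second main result. For states with at most $E$ photons on average,
as $N\to\infty$,
\begin{equation}
r_N=[1+o(1)]\,\frac{8\sigma E}{\pi\ln N},\qquad
d_N=[1+o(1)]\sqrt{\frac{\sigma E}{\ln N}} .
\label{main2}
\end{equation}
The number of copies needed to recover the state to trace distance
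$\varepsilon\to0$ is therefore
\begin{equation}
N=\exp\left\{[1+o(1)]\,(2\bar n+1)(e^{\gamma t}-1)\,E/\varepsilon^2\right\}.
\end{equation}
Without dissipation a polynomial in $E/\varepsilon$ suffices \cite{mele}.

In an experiment, the weights (\ref{est}) and (\ref{fR}) require one displacement
and one photon-number readout per run. In a cavity the readout can be a
nondemolition count \cite{qnd}. Our variance bounds refer to such single-shot
counts, and not to values of $P_m$ inferred from the atomic inversion as in
Ref.~\cite{src}. A detector of efficiency $\eta_d$ is included by the
replacements $\eta\to\eta_d\eta$ and $\eta\sigma\to\eta_d\eta\sigma+1-\eta_d$,
reading $e^{\gamma t}$ as $1/\eta$ in the exponents.

Equation (\ref{main}) extends to the $s$-parametrized quasiprobabilities
$F(\alpha;s)=2G(s)/[\pi(1-s)]$ \cite{cg} for all real $s<1/v$. The point $s=0$
entered the proofs only through $b_0$ and through its position relative to the
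circle $|s-u|=\ell$. With $u=v$ in Eq.~(\ref{map}), and the same two radii
$\ell$, the exponent becomes
\begin{equation}
\theta=\frac{\ln b(s)}{\ln\kappa}\quad(v-s<\ell),\qquad
\theta=1\quad(v-s\ge\ell).
\end{equation}
For $s=-1$, $\bar n=0$ and $v\to\infty$ it tends to $\min[1,\eta/(1-\eta)]$,
the exponent found in Ref.~\cite{psw} for the vacuum probability.

To summarize, displaced photon counting with suitable weights recovers the
initial Wigner function at any decay time and temperature. For exponential
photon-number tails it has the best error exponent of all measurements on the
decayed copies, an exponent that no Gaussian measurement reaches. Under an energy
bound it attains the optimal error including the leading constant, for the Wigner
function and for the whole state. We have not determined the subpolynomial
factors in Eq.~(\ref{main}), or the trace-distance exponent on ${\cal S}_v$.

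These limits also apply to the characterization of a bosonic memory after
storage. Displacing the field beforehand cannot relax them. With the same prior
knowledge, any further gain requires a different operation, such as squeezing or
error correction, before or during the decay.

\begin{thebibliography}{99}
\bibitem{div}
At $\alpha=0$ it diverges for every thermal state whose mean photon number $\mu$
satisfies $2\mu(1-e^{-\gamma t})\ge1$.
\end{thebibliography}

\end{document}
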